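\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{enumitem}
\setenumerate[1]{label=$(\alph*)$,leftmargin=*}
\setitemize[1]{label=$\bullet$,leftmargin=*}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Remark}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\pv}[1]{\ensuremath{\mathsf{#1}}}
\newcommand{\Om}[2]{\ensuremath{\overline\Omega_{#1}\mathsf{#2}}}
\newcommand{\Hb}{\ensuremath{\overline{\mathsf H}}}
\newcommand{\malcev}{\mathbin{\text{\textcircled{\scriptsize$m$}}}}
\newcommand{\F}{\mathfrak F}
\newcommand{\Lin}{\mathfrak L}
\newcommand{\W}{\mathfrak W}
\newcommand{\B}{\mathcal B}
\newcommand{\GJ}{\mathrel{\mathcal J}}
\newcommand{\GR}{\mathrel{\mathcal R}}
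\newcommand{\GL}{\mathrel{\mathcal L}}
\newcommand{\GH}{\mathrel{\mathcal H}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ro}[1]{{[}#1{[}}

\title[Pseudowords as labeled linear orders]{Pseudowords as labeled
  linear orders: the range and the image of the representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M07, 20M05. Secondary 06A05, 68Q45}

\keywords{Free profinite semigroup, equidivisible semigroup, pseudoword,
  labeled linear order, cluster word, $\omega$-word.}

\begin{document}

\begin{abstract}
  Almeida, Costa, Costa and Zeitoun showed that a pseudoword over the
  pseudovariety of finite aperiodic semigroups is determined by the
  labeled linear order of its factorizations. We prove that, among the
  pseudovarieties for which this labeled order is defined, the same
  holds precisely for the aperiodic ones. Once enriched with a Boolean
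  algebra of subsets, the order determines the pseudoword over every
  pseudovariety closed under concatenation, in particular in the free
  profinite semigroup. We also describe intrinsically the image of the
  representation and the images of the $\omega$-words, thereby answering
  two questions of those authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The elements of a relatively free profinite semigroup, known as
pseudowords, are limits of finite words. It is often easier to work with
them when they can themselves be drawn as words, with positions indexed
by an infinite linear order. Pictures of this kind were found for the
pseudovariety \pv R by Almeida and Weil~\cite{AW} and for \pv{DA} by
Moura~\cite{Moura}.

A general construction is due to Almeida, Costa, Costa and
Zeitoun~\cite{ACCZ}. Let \pv V be an equidivisible pseudovariety that is
not contained in the pseudovariety of completely simple semigroups. The
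factorizations $w=uv$ of a pseudoword $w$ over \pv V form, up to a natural
equivalence, a linear order whose isolated points, the step points, carry
letters. This is the cluster word of~$w$. The main theorem of~\cite{ACCZ}
says that the cluster word determines~$w$ when \pv V is the pseudovariety
\pv A of all finite aperiodic semigroups. The cluster words that occur
over \pv A are described there by conditions that quantify over finite
aperiodic semigroups. Two problems are left open: to find a description
that avoids those semigroups, and to identify the cluster words of the
$\omega$-words. In this paper we find the exact range of the
representation theorem, extend the theorem in a suitable form to
semigroups with nontrivial subgroups, and solve both problems.

We first show that cluster words separate the pseudowords over \pv V if
and only if \pv V is aperiodic, in which case their first-order theories
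already do so. More generally, suppose that the intervals are weighted by
their values over a subpseudovariety~\pv U. Then the representation is
faithful if and only if $\pv V\subseteq\pv A\malcev\pv U$
(Corollary~\ref{c:range}). These results are instances of a theorem about
profinite semigroups that need not be relatively free
(Theorem~\ref{t:range}).

In particular, cluster words fail to separate the elements of the
absolutely free profinite semigroup. The missing information turns out to
be topological. The clopen sets of factorizations leave a countable
Boolean algebra of traces on the step points. The cluster word and this
algebra together determine the pseudoword over every pseudovariety closed
under concatenation (Theorem~\ref{t:faithful}). For the pseudovariety \Hb\
of finite semigroups whose subgroups lie in an extension-closed
pseudovariety of groups \pv H, we characterize the resulting structures in
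terms of the order and of the groups in \pv H alone
(Theorem~\ref{t:image}). Taking all finite groups gives a description of
the free profinite semigroup. Taking only trivial groups solves the first
problem (Corollary~\ref{c:imageA}). As an application we determine all
order types of pseudowords over~\pv A.

For the second problem, we prove that the words of step points of
$\omega$-words are characterized by two conditions: around each gap they
have the form $XXX\cdots\;\cdots XXX$, and they contain no interval of the
form $\cdots XXX\cdots$. Moreover, a pseudoword over \pv A is an
$\omega$-word if and only if its word of step points is regular
(Theorems~\ref{t:omega} and~\ref{t:omega-image}).

The closest work after \cite{ACCZ} is model-theoretic. Van Gool and
Steinberg~\cite{GS} identified the pseudowords over \pv A with the
complete first-order theories of pseudofinite words, and later announced
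an approach through prime models~\cite{GSprime}. The idea that, over
\pv A, the step points form the prime model of the corresponding theory
should be credited to them. It gives a logical form, for \pv A, of both
the representation and its image. Linkhorn~\cite{Linkhorn} axiomatized the
pseudofinite monadic second-order theory of words, using Boolean algebras
whose nonzero elements have least atoms, and related its completions to
the free profinite monoid. Our structures for the free profinite semigroup
may be thought of as canonical models of those completions, although we
use no logic to obtain them. Labeled linear orders were attached to
$\omega$-terms in~\cite{HK}, and a different characterization of
$\omega$-words, through their factors, appears in~\cite{ACZ}.

We also borrow several classical ideas. The induction behind
Theorem~\ref{t:range} is that of Sch\"utzenberger~\cite{Sch}; our point is
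that it only ever visits step points. The operations in
Section~\ref{s:image} are versions of Kamp's temporal
connectives~\cite{Kamp}. Their use with the Krohn--Rhodes theorem follows
\cite{CPP} and, for groups, \cite{BMT}. The exclusion of definable gaps
goes back at least to~\cite{Doets,Reynolds}.

Sections~\ref{s:prelim} and~\ref{s:cut} collect what we need about step
points. The range of the representation is found in Section~\ref{s:range}.
Section~\ref{s:balanced} introduces the Boolean algebras, and
Section~\ref{s:image} describes the image. The last section is devoted to
$\omega$-words.

\section{Preliminaries}
\label{s:prelim}

For background we refer to~\cite{Almeida,RS}. We use the following
pseudovarieties of finite semigroups:
\begin{itemize}
\item \pv S, \pv A: all semigroups, aperiodic semigroups;
\item \pv{CS}: completely simple semigroups;
\item \pv{LI}, \pv{LG}: locally trivial semigroups, local groups;
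\item \Hb: semigroups whose subgroups lie in the group
  pseudovariety~\pv H.
\end{itemize}
The letter $A$ stands for a finite alphabet, \Om AV for the free
pro-\pv V semigroup on~$A$, and $\malcev$ for the Mal'cev product. We
write $S^I$ for $S$ with a new, isolated, identity element~$1$, which
homomorphisms are understood to fix. Compact semigroups are \emph{stable}:
$\mathcal J$-equivalent elements that are $\le_{\mathcal R}$-comparable
are $\mathcal R$-equivalent, and dually.

A semigroup $S$ is \emph{equidivisible} if $xy=uv$ implies that, for some
$t\in S^I$, either $(xt,y)=(u,tv)$ or $(x,ty)=(ut,v)$. The monoid $S^I$ is
then equidivisible too. A profinite semigroup $S$ generated by
$A\subseteq S$ is \emph{finitely cancelable} if each of the equalities
$au=bv$ and $ua=vb$, with $a,b\in A$ and $u,v\in S^I$, implies $a=b$ and
$u=v$. Each element of $S$ then has a unique first letter and a unique
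last letter.

For $\pv V\not\subseteq\pv{CS}$, all the semigroups \Om AV are
equidivisible if and only if $\pv V=\pv{LI}\malcev\pv V$, and then they
are finitely cancelable~\cite{AC}. Such a pseudovariety is called
\emph{equidivisible}. This applies when \pv V is \emph{closed under
concatenation}, which amounts to $\pv V=\pv A\malcev\pv V$
\cite[Theorem~3.1]{ACCZ}. Every \Hb, including \pv A and \pv S, is closed
under concatenation. Examples that are not relatively free are given
in~\cite{AC2}.

\emph{From now on, $S$ is an equidivisible and finitely cancelable
profinite semigroup generated by~$A$.}

\subsection{Factorizations}

For $w\in S$, let $\F(w)$ be the compact space of pairs
$(u,v)\in S^I\times S^I$ with $uv=w$. An element $t\in S^I$ is a
\emph{transition} from $(u,v)$ to $(u',v')$ if $ut=u'$ and $v=tv'$. We
write $(u,v)\le(u',v')$ when there is one. A transition from a pair to
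itself \emph{stabilizes} the pair; if $z$ does so, then so does the
idempotent $z^\omega$. Let $\sim$ be the equivalence associated with the
quasi-order $\le$, and let $\chi\colon\F(w)\to\Lin(w)=\F(w)/{\sim}$ be the
quotient mapping.

An element of $\Lin(w)$ is a \emph{step point} if it is an endpoint or has
a successor or a predecessor. Otherwise it is \emph{stationary}. The same
words apply to the factorizations in its class. The next statement gathers
Propositions~4.3, 4.5, 6.7 and~7.5, Corollary~4.4 and Theorem~7.4
of~\cite{ACCZ}.

\begin{Thm}\label{t:basic}
  Let $w\in S$.
  \begin{enumerate}
  \item The order $\Lin(w)$ is linear and complete, and $\chi$ is
    continuous for the order topology.
  \item A factorization is stationary if and only if some element of $S$
    stabilizes it.
  \item The class of a step point is a singleton. For $a\in A$, if one of
    $(u,av)$ and $(ua,v)$ is a step point of $\F(w)$, then the second is
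    the successor of the first.
  \item There are countably many step points, and every nonempty open
    interval of $\Lin(w)$ contains one.
  \end{enumerate}
\end{Thm}

In particular, step points are isolated in $\F(w)$. We also need
Theorem~3.1, Lemma~3.2 and Proposition~7.13 of~\cite{ACCZ}, which give the
following.

\begin{Thm}\label{t:open}
  Let $S=\Om AV$, where \pv V is closed under concatenation.
  \begin{enumerate}
  \item If a sequence $(w_n)_n$ in $S$ converges to $uv$, with
    $u,v\in S^I$, then $w_n=u_nv_n$ for some $u_n,v_n\in S^I$ with
    $\lim u_n=u$ and $\lim v_n=v$.
  \item Each stationary factorization of $w\in S$ is the limit in $\F(w)$
    of a strictly increasing sequence of step points, and also of a
    strictly decreasing one.
  \end{enumerate}
\end{Thm}

\subsection{Words}

A \emph{word} is a linear order whose elements, the \emph{positions}, are
labeled by letters of~$A$. Concatenation is the ordered sum. A word $W$ is
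\emph{discrete} if it has a first and a last position, every position but
the last has a successor, and every position but the first has a
predecessor.

The set $P$ of \emph{points} of a discrete word consists of its positions
and of an extra greatest element~$\top$. We write $\bot$ for the least
point, $p^+$ and $p^-$ for the neighbors of~$p$, $\ell(p)$ for the label of
a position, and $P_a$ for the set of positions labeled~$a$. For points
$p<q$, the interval $\ro{p,q}$ is again a discrete word. A \emph{gap} is a
partition of $P$ into a nonempty initial segment without greatest element,
the \emph{lower part}, and its complement, the \emph{upper part}.

The \emph{step word} $\W(w)$ of $w\in S$ is the discrete word whose points
are the step points of $w$, where $\top=(w,1)$ and $(u,av)$ has label~$a$.
The \emph{cluster word} of $w$ is $\Lin(w)$ with these labels. By
Theorem~\ref{t:basic}, it is obtained from the points of $\W(w)$ by
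inserting one stationary point in each gap. Thus the cluster word and the
step word determine each other. We work with the latter, and identify its
gaps with the stationary points.

\section{Cutting at step points}
\label{s:cut}

Lemma~\ref{l:unique}, Lemma~\ref{l:cut} and Corollary~\ref{c:cut} are
essentially contained in~\cite[Sections~7 and~12]{ACCZ}. We include short
proofs of the forms that we use.

\begin{Lemma}\label{l:unique}
  If $p\le q$ in $\F(w)$ and $p$ or $q$ is a step point, then there is
  exactly one transition from $p$ to~$q$.
\end{Lemma}

\begin{proof}
  By symmetry, let $p=(u,v)$ be a step point. Let $t,t'$ be transitions
  to $q=(u',v')$. Since $ut=ut'$, after possibly exchanging $t$ and $t'$
  we have $uz=u$ and $t=zt'$ for some $z\in S^I$. Then $zv=zt'v'=tv'=v$.
  So $z$ stabilizes $p$, and $z=1$.
\end{proof}

This transition is denoted $t(p,q)$. It equals $1$ if and only if $p=q$.

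\begin{Lemma}\label{l:cut}
  Let $u,v\in S$ and suppose that $(u,v)$ is a step point of $w=uv$. Then
  $(x,y)\mapsto(x,yv)$ is an order isomorphism from the step points of
  $u$ onto the step points $p\le(u,v)$ of $w$, and it preserves
  transitions. The dual statement holds for $(x,y)\mapsto(ux,y)$. In
  particular, $\W(w)\cong\W(u)\W(v)$.
\end{Lemma}

\begin{proof}
  Let $(x,y)$ be a step point of $u$, and let $z\in S^I$ stabilize
  $(x,yv)$. From $zy\cdot v=y\cdot v$ we get $s\in S^I$ such that $sv=v$
  and either $zys=y$ or $zy=ys$. In both cases, left multiplication by
  $x$ gives $us=u$. Hence $s=1$ and $zy=y$. So $z$ stabilizes $(x,y)$,
  and $z=1$. Thus $(x,yv)$ is a step point.

  Conversely, a step point $p\le(u,v)$ has the form $(x,tv)$ with $xt=u$.
  The pair $(x,t)$ is a step point of $u$, because its stabilizers
  stabilize~$p$. Finally, a transition between step points of $u$ is also
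  one between their images. So the mapping is strictly increasing.
\end{proof}

\begin{Cor}\label{c:cut}
  Let $w\in S$.
  \begin{enumerate}
  \item If $p<q$ are step points of $w$, then
    $\ro{p,q}\cong\W(t(p,q))$ by an isomorphism that preserves the
    transitions between points.
  \item If $w=uv$ with $u,v\in S$, then the positions of $\W(w)$ strictly
    below $(u,v)$ form a copy of an initial segment of $\W(u)$. The other
    positions form a copy of a final segment of $\W(v)$.
  \end{enumerate}
\end{Cor}

\begin{proof}
  For $(a)$, apply Lemma~\ref{l:cut} at $q$ and then at~$p$. For $(b)$,
  send each step point $p=(x,y)<(u,v)$ to the step point
  $p'=(x,t(p,(u,v)))$ of~$u$, which has the same label. By
  Lemma~\ref{l:cut}, applied at $p$ and at $p'$, this mapping restricts
  to an isomorphism from $[\bot,p]$ onto $[\bot,p']$. The second
  assertion is dual.
\end{proof}

The next lemma says that a finite quotient can enter a one-sided ideal
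only at a step point.

\begin{Lemma}\label{l:enter}
  Let $\varphi\colon S\to F$ be a continuous homomorphism to a finite
  semigroup, and let $K$ be a right ideal of $F^I$ with $1\notin K$.
  Suppose that $p<q$ are step points with $\varphi(t(p,q))\in K$. Then
  there is a position $r\in\ro{p,q}$ such that $\varphi(t(p,r))\notin K$
  and $\varphi(t(p,r^+))\in K$. The dual statement holds for left ideals.
\end{Lemma}

\begin{proof}
  Approximate $t=t(p,q)$ by products of letters whose images lie in $K$,
  and cut each product at the letter where its prefixes enter
  $\varphi^{-1}(K)$. By compactness, $t=uav$ with $a\in A$,
  $\varphi(u)\notin K$ and $\varphi(ua)\in K$. An element $z\in S$
  stabilizing $(u,av)$ would begin with~$a$. This would give
  $u=uz\in uaS^I$, whence $\varphi(u)\in K$. So $(u,av)$ is a step point
  of $t$, and Corollary~\ref{c:cut}$(a)$ applies.
\end{proof}

\section{The range of the representation}
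\label{s:range}

\begin{Def}
  Let $\pi\colon S\to T$ be a continuous homomorphism to a profinite
  semigroup. The \emph{weighted step word} $\W_\pi(w)$ is $\W(w)$
  together with the weights $\pi(t(p,q))$, for all step points $p<q$. We
  regard it as a first-order structure on the set of step points. Its
  relations are the order, the sets $P_a$ and, for each clopen
  $C\subseteq T$, the relation ``$p<q$ and $\pi(t(p,q))\in C$''.
\end{Def}

When $T$ is trivial, the weights carry no information and we recover
$\W(w)$.

\begin{Thm}\label{t:range}
  The following conditions are equivalent:
  \begin{enumerate}
  \item $\pi$ is injective on every subgroup of~$S$;
  \item for every clopen $C\subseteq S$, there is a first-order sentence
    that holds in $\W_\pi(w)$ if and only if $w\in C$;
  \item if $\W_\pi(u)$ and $\W_\pi(v)$ are elementarily equivalent, then
    $u=v$;
  \item if $\W_\pi(u)$ and $\W_\pi(v)$ are isomorphic, then $u=v$.
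  \end{enumerate}
\end{Thm}

Most of the proof lies in the following proposition.

\begin{Prop}\label{p:define}
  Let $\varphi\colon S\to F$, $\psi\colon T\to F'$ and
  $\sigma\colon F\to F'$ be continuous homomorphisms, with $F$ and $F'$
  finite. Suppose that $\sigma\varphi=\psi\pi$ and that $\sigma$ is
  injective on subgroups. For each $s\in F^I$, there is a formula
  $\Phi_s$ such that, for all $w\in S$ and all step points $p\le q$
  of~$w$,
  \[
    \W_\pi(w)\models\Phi_s(p,q)\iff\varphi(t(p,q))=s.
  \]
\end{Prop}

\begin{proof}
  Write $\tau(p,q)=\varphi(t(p,q))$ and, for a position $r$, put
  $\bar r=\varphi(\ell(r))$. We proceed downwards along the
  $\mathcal J$-order of $F^I$. For $\Phi_1$ we take $p=q$. Let $s\in F$,
  and assume that $\Phi_m$ is available for all $m>_{\mathcal J}s$. The
  following conditions on $p\le q$ are then first-order.
  \begin{itemize}
  \item[$(R)$] Some $r\in\ro{p,q}$ satisfies $\tau(p,r)>_{\mathcal J}s$
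    and $\tau(p,r)\bar r\GR s$.
  \item[$(L)$] Some $r\in\ro{p,q}$ satisfies $\tau(r^+,q)>_{\mathcal J}s$
    and $\bar r\,\tau(r^+,q)\GL s$.
  \item[$(N)$] Either $\bar r\not\ge_{\mathcal J}s$ for some
    $r\in\ro{p,q}$, or there are $r<r'$ in $\ro{p,q}$ such that
    $m=\tau(r^+,r')$ satisfies $m>_{\mathcal J}s$ and
    $\bar r\,m\,\bar r'\not\ge_{\mathcal J}s$.
  \end{itemize}

  Condition $(R)$ implies $\tau(p,q)\le_{\mathcal R}s$. Conversely,
  suppose that $\tau(p,q)=s$. Lemma~\ref{l:enter}, for the right ideal
  $sF^I$, gives $r$ such that $\tau(p,r)\bar r\GR s$ and
  $\tau(p,r)>_{\mathcal R}s$. By stability, $(R)$ holds. The same
  remarks apply to $(L)$.

  We claim that $(N)$ holds if and only if $\tau(p,q)$ belongs to the
  ideal $K=\{m:m\not\ge_{\mathcal J}s\}$. The direct implication is
  clear. Suppose that $\tau(p,q)\in K$. By Lemma~\ref{l:enter}, there is
  $r'\in\ro{p,q}$ with $\tau(p,r')\notin K$ and $\tau(p,r'^+)\in K$. By
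  its dual, there is $r\in[p,r']$ with $\tau(r^+,r'^+)\notin K$ and
  $\tau(r,r'^+)\in K$. If $r=r'$, then $\bar r\in K$. Otherwise, put
  $m=\tau(r^+,r')$. Then $\bar rm$ and $m\bar r'$ lie outside $K$, while
  $\bar rm\bar r'\in K$. If we had $m\GJ s$, stability would give
  $\bar rm\GL m$, and so $\bar rm\bar r'\GL m\bar r'$, which is
  impossible. Hence $m>_{\mathcal J}s$, and the claim is proved.

  Suppose first that $s$ is regular. Let $\Phi_s$ say that $(R)$ and
  $(L)$ hold, that $(N)$ fails, and that $\psi\pi(t(p,q))=\sigma(s)$.
  This formula holds when $\tau(p,q)=s$. Conversely, if it holds, then
  $s'=\tau(p,q)$ satisfies $s'\GH s$ and $\sigma(s')=\sigma(s)$. Let $s^*$
  be an inverse of~$s$. By Green's Lemma, $s's^*$ lies in the maximal
  subgroup with identity $ss^*$. As these two elements have the same
  image under $\sigma$, they are equal. Therefore $s'=s's^*s=ss^*s=s$.

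  Suppose next that $s$ is not regular. Let $\Phi_s$ say that, for some
  $r\in\ro{p,q}$, both $m=\tau(p,r)$ and $m'=\tau(r^+,q)$ lie strictly
  $\mathcal J$-above $s$, and that $m\bar rm'=s$. This implies
  $\tau(p,q)=s$. Conversely, if $\tau(p,q)=s$, take $r$ as in $(R)$. We
  cannot have $m'\GJ s$, since $s$ would then be a product of two elements
  of its own $\mathcal J$-class, and hence regular. So $\Phi_s(p,q)$
  holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:range}]
  $(a)\Rightarrow(b)$: The set $C$ is a union of fibers of a continuous
  homomorphism $\varphi_0$ to a finite semigroup. The set
  \[
    D=\{x\in S:\varphi_0(x^{\omega+1})\ne\varphi_0(x^\omega)\}
  \]
  is compact, and $\pi(x^{\omega+1})\ne\pi(x^\omega)$ for all $x\in D$.
  Hence a single continuous homomorphism $\psi$ from $T$ to a finite
  semigroup $F'$ separates all these pairs. Let
  $\varphi=(\varphi_0,\psi\pi)$, let $F=\varphi(S)$, and let $\sigma$ be
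  the second projection. If $g=\varphi(x)$ is a group element with
  $\sigma(g)=\sigma(g^\omega)$, then $x\notin D$, and so
  $g=g^{\omega+1}=g^\omega$. Thus $\sigma$ is injective on subgroups.
  Proposition~\ref{p:define} now provides the sentence
  $\bigvee_{s\in\varphi(C)}\Phi_s(\bot,\top)$.

  The implications $(b)\Rightarrow(c)\Rightarrow(d)$ are immediate.

  $(d)\Rightarrow(a)$: Let $g$ belong to a subgroup with identity $e$,
  and suppose that $\pi(g)=\pi(e)$. The factorizations $(e,e)$ of $e$ and
  $(e,g)\sim(g,e)$ of $g$ are stabilized by~$e$. So every step point lies
  strictly on one side of them.

  The pairs below $(e,e)$ are the $(u,te)$ with $ut=e$, and the pairs
  below $(e,g)$ are the $(u,tg)$ with $ut=e$. Right multiplication of the
  second component by $g$ and by $g^{-1}$ gives mutually inverse
  bijections between these two sets. They preserve transitions, in
  particular stabilizers, and first letters. Dually,
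  $(et',v)\mapsto(gt',v)$, where $t'v=e$, matches the pairs above $(e,e)$
  with those above $(g,e)$. Together, these mappings give an isomorphism
  $\W(e)\to\W(g)$ that preserves transitions on each side. Across the
  middle, it replaces the transition $tet'$ from $(u,te)$ to $(et',v)$ by
  $tgt'$, which has the same weight. Hence $g=e$ by~$(d)$.
\end{proof}

\begin{Cor}\label{c:range}
  Let \pv V be an equidivisible pseudovariety not contained in \pv{CS}.
  \begin{enumerate}
  \item Cluster words separate the elements of \Om AV, for all $A$, if
    and only if $\pv V\subseteq\pv A$.
  \item Let $\pv U\subseteq\pv V$ be a pseudovariety and let
    $\pi\colon\Om AV\to\Om AU$ be the natural projection. The structures
    $\W_\pi(w)$ separate the elements of \Om AV, for all $A$, if and only
    if $\pv V\subseteq\pv A\malcev\pv U$.
  \end{enumerate}
\end{Cor}

\begin{proof}
  By~\cite{PW}, $\pv A\malcev\pv U$ is defined by the pseudoidentities
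  $x^{\omega+1}=x^\omega$, where $x$ ranges over the pseudowords such
  that \pv U satisfies $x^2=x$. So $\pv V\subseteq\pv A\malcev\pv U$ if
  and only if all the projections $\pi$ are injective on subgroups. This
  gives $(b)$, and $(a)$ is the case where \pv U is trivial.
\end{proof}

For instance, $(a)$ applies to $\pv{LI}\malcev\pv U$ for every aperiodic
pseudovariety~\pv U, and so to \pv{DA}. By $(b)$, a pseudoword over
$\pv A\malcev\pv H$, with \pv H a pseudovariety of groups, is determined
by its cluster word and the images in the free pro-\pv H group of the
prefixes at its step points.

\section{Balanced algebras}
\label{s:balanced}

We now recover the pseudoword without using weights. Let $W$ be a discrete
word with set of points~$P$. A subset of $P$ is \emph{left cofinal} at a
gap if it meets every nonempty final segment of the lower part.
\emph{Right cofinal} is defined dually.

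\begin{Def}
  A subset of $P$ is \emph{balanced} if, at every gap, it is left cofinal
  exactly when it is right cofinal. A \emph{balanced algebra} on $W$ is a
  Boolean algebra $\B$ of balanced subsets of $P$ that contains every
  $P_a$. A function from $P$ to a finite set is \emph{measurable} if its
  fibers belong to~$\B$.
\end{Def}

\begin{Lemma}\label{l:induction}
  Let $\B$ be a balanced algebra, let $X\in\B$, and let $p\le q$ be
  points.
  \begin{enumerate}
  \item If $X\cap[p,q]$ is nonempty, then it has a least and a greatest
    element.
  \item Suppose that $p\in X$, and that $r\in X$ implies $r^+\in X$ for
    all $r\in\ro{p,q}$. Then $q\in X$. The dual statement also holds.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  Suppose that $X\cap[p,q]$ is nonempty and has no least element. The
  points lying below all its elements form an initial segment that
  contains~$p$. This segment has no greatest element, since the successor
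  of such an element would be least in $X\cap[p,q]$. It therefore defines
  a gap, at which $X$ is right cofinal but not left cofinal. By symmetry,
  this proves $(a)$. For $(b)$, apply $(a)$ to $P\setminus X$.
\end{proof}

We refer to $(b)$ as the \emph{induction principle}. For $w\in S$, let
$\B(w)$ consist of the traces of the clopen subsets of $\F(w)$ on the set
of step points.

For the rest of the section, except in Example~\ref{e:LG}, we take
$S=\Om AV$ with \pv V closed under concatenation.

\begin{Def}
  Let $\B$ be a balanced algebra on $W$, and let $\varphi\colon S\to F$
  be a continuous homomorphism with $F\in\pv V$. A \emph{$\varphi$-run}
  is a measurable function $(\lambda,\rho)\colon P\to F^I\times F^I$ such
  that, for every position~$p$,
  \[
    \lambda(\bot)=\rho(\top)=1,\qquad
    \lambda(p^+)=\lambda(p)\varphi(\ell(p)),\qquad
    \rho(p)=\varphi(\ell(p))\rho(p^+).
  \]
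  The pair $(W,\B)$ is \emph{\pv V-admissible} if it has a $\varphi$-run
  for every such~$\varphi$. In that case, $\B_0$ denotes the subalgebra
  generated by the fibers of all the runs.
\end{Def}

By the induction principle, there is at most one $\varphi$-run.

\begin{Prop}\label{p:value}
  Let $(W,\B)$ be \pv V-admissible. There are a unique $w\in S$ and a
  unique mapping $\theta\colon P\to\F(w)$ such that, for every $\varphi$,
  the $\varphi$-run is $(\varphi\times\varphi)\circ\theta$. Moreover,
  $\theta$ restricts to an isomorphism from the set
  $\{p\in P:\{p\}\in\B_0\}$, with the induced order, labels and traces
  of~$\B_0$, onto $(\W(w),\B(w))$.
\end{Prop}

We call $w$ the \emph{value} of $(W,\B)$.

\begin{proof}
  Write $S$ as the inverse limit of a chain of finite continuous
  quotients $\varphi_n\colon S\to F_n$, so that every $\varphi$ factors
  through some $\varphi_n$. Let $c_n=(\lambda_n,\rho_n)$ be the
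  $\varphi_n$-run. Since runs are unique, they are compatible with the
  connecting homomorphisms. They therefore define pairs
  $\theta(p)=(u_p,v_p)$ in $S^I\times S^I$ with
  \begin{equation}\label{eq:theta}
    u_\bot=v_\top=1,\qquad u_{p^+}=u_p\ell(p),\qquad v_p=\ell(p)v_{p^+}.
  \end{equation}
  By the induction principle, each product $\lambda_n\rho_n$ is constant.
  So $u_pv_p$ is an element $w$ of $S$ that does not depend on~$p$. The
  algebra $\B_0$ consists of the preimages under $\theta$ of the clopen
  subsets of $\F(w)$.

  Let $\Gamma_n$ be the graph with vertex set $c_n(P)$ and, for each
  position $r$, an edge labeled $\ell(r)$ from $c_n(r)$ to $c_n(r^+)$.
  Let $p<q$. The set of points $r$ such that $c_n(r)$ is reachable from
  $c_n(p^+)$ belongs to $\B$, contains $p^+$, and is closed under
  successor. It therefore contains~$q$. So some $t_n\in A^+$ labels a
  path from $c_n(p)$ to $c_n(q)$. Any accumulation point of $(t_n)_n$ is
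  an element of $S$ and a transition from $\theta(p)$ to $\theta(q)$.
  Hence $\theta$ is monotone, and a step point has at most one preimage.

  We next show that $\theta(P)$ is dense in $\F(w)$. Let $w_n\in A^+$
  label a path from $c_n(\bot)$ to $c_n(\top)$. Then
  $\varphi_n(w_n)=\varphi_n(w)$, and so $\lim w_n=w$. Given
  $(u,v)\in\F(w)$, Theorem~\ref{t:open}$(a)$ gives factorizations
  $w_n=u_nv_n$ with $\lim(u_n,v_n)=(u,v)$. The factors $u_n$ and $v_n$
  are finite words, since \pv V contains all finite nilpotent semigroups.
  Hence $(\varphi_n(u_n),\varphi_n(v_n))$ is a vertex of the chosen path,
  say $c_n(p_n)$. It follows that $\lim\theta(p_n)=(u,v)$.

  Step points are isolated, so each has exactly one preimage $p$, and
  $\{p\}\in\B_0$. Conversely, suppose that $\{p\}=\theta^{-1}(C)$ with
  $C$ clopen. By density, $C=\{\theta(p)\}$. Thus $\theta(p)$ is
  isolated, and it is a step point by Theorem~\ref{t:open}$(b)$. Finally,
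  labels are preserved by~\eqref{eq:theta}.
\end{proof}

\begin{Thm}\label{t:faithful}
  Let \pv V be closed under concatenation. The mapping
  $w\mapsto(\W(w),\B(w))$ induces a bijection from \Om AV onto the
  isomorphism classes of \pv V-admissible pairs $(W,\B)$ such that
  $\B=\B_0$ and $\B$ contains all singletons.
\end{Thm}

\begin{proof}
  Let $C\subseteq\F(w)$ be clopen, and suppose that its trace is left
  cofinal at a gap~$p$. By compactness and the continuity of $\chi$, the
  set $C$ contains a factorization in the class~$p$. By
  Theorem~\ref{t:open}$(b)$, this factorization is the limit of a
  strictly decreasing sequence of step points, which eventually lies
  in~$C$. So the trace is right cofinal at~$p$. By symmetry, it is
  balanced. Since the sets $aS^I$ are clopen, $\B(w)$ is a balanced
  algebra. It contains the singletons because step points are isolated.

  The functions $(u,v)\mapsto(\varphi(u),\varphi(v))$ are runs, and their
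  fibers generate $\B(w)$. Thus $(\W(w),\B(w))$ has the stated properties
  and has value~$w$. Isomorphic pairs have the same value, which gives
  injectivity. Surjectivity follows from Proposition~\ref{p:value}.
\end{proof}

\begin{Remark}\label{r:product}
  Multiplication can be read from the representation. Identify the last
  point of $\W(u)$ with the first point of $\W(v)$. Let $\B$ consist of
  the sets whose traces on the two parts lie in $\B(u)$ and $\B(v)$. This
  is a balanced algebra. A $\varphi$-run is obtained by sending $(x,y)$
  to $(\varphi(x),\varphi(yv))$ on the first part and to
  $(\varphi(ux),\varphi(y))$ on the second. So the value is $uv$. By
  Proposition~\ref{p:value}, the representation of $uv$ is obtained by
  passing to $\B_0$ and deleting the points $p$ with $\{p\}\notin\B_0$.
\end{Remark}

In Theorem~\ref{t:faithful}, closure under concatenation cannot be
weakened to equidivisibility.

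\begin{Example}\label{e:LG}
  Let $S=\Om{\{a,b\}}{LG}$ and $w=a^\omega b^\omega$, so that $aw\ne w$.
  The infinite pseudowords form the minimum ideal of~$S$. Hence a
  factorization $(u,v)$ with both components infinite is stabilized by
  the idempotent that is $\mathcal L$-equivalent to $u$ and
  $\mathcal R$-equivalent to~$v$. The step points of $w$ are therefore
  the pairs $(a^i,a^{\omega-i}b^\omega)$ and
  $(a^\omega b^{\omega-j},b^j)$, with $i,j\ge0$. The first family is
  $P_a$, which belongs to $\B(w)$. Apply $(u,v)\mapsto(u,av)$ to the
  first family and $(u,v)\mapsto(au,v)$ to the second. Both mappings are
  topological embeddings of $S^I\times S^I$ into itself, so we obtain an
  isomorphism $(\W(w),\B(w))\cong(\W(aw),\B(aw))$.
\end{Example}

\section{An intrinsic description of the image}
\label{s:image}

In this section, \pv H is a pseudovariety of groups closed under
extensions, and $S=\overline\Omega_A\Hb$. For sets $X,Y$ of points of a
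discrete word, let
\begin{align*}
  X\triangleleft Y&=\{p: X\cap\ro{\bot,p}\text{ has a greatest element,
    which lies in }Y\},\\
  X\triangleright Y&=\{p: X\cap{]}p,\top{]}\text{ has a least element,
    which lies in }Y\}.
\end{align*}
In particular, $P\triangleleft Y$ and $P\triangleright Y$ are the two
shifts of~$Y$.

Given a balanced algebra, let $f$ be a measurable function from $P$ to a
finite monoid. A \emph{left primitive} of $f$ is a measurable function $g$
with $g(\bot)=1$ and $g(p^+)=g(p)f(p)$ for every position~$p$. A
\emph{right primitive} is a measurable function $g$ with $g(\top)=1$ and
$g(p)=f(p^+)g(p^+)$ for every position~$p$.

\begin{Def}
  A balanced algebra is \emph{\pv H-closed} if it is closed under
  $\triangleleft$ and $\triangleright$, and every measurable function
  with values in a group of \pv H has a left and a right primitive. It is
  \emph{\pv H-reduced} if, in addition, it contains all singletons and
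  properly contains no \pv H-closed balanced algebra.
\end{Def}

\begin{Thm}\label{t:image}
  The mapping $w\mapsto(\W(w),\B(w))$ induces a bijection from
  $\overline\Omega_A\Hb$ onto the isomorphism classes of discrete words
  equipped with an \pv H-reduced algebra.
\end{Thm}

We prepare the proof with two lemmas.

\begin{Lemma}\label{l:KR}
  A balanced algebra is \pv H-closed if and only if every measurable
  function with values in a monoid of \Hb\ has a left and a right
  primitive.
\end{Lemma}

\begin{proof}
  By symmetry, it suffices to treat left primitives and the operation
  $\triangleleft$. Let $U_2=\{1,e_0,e_1\}$ be the aperiodic monoid in
  which $e_0$ and $e_1$ are right zeros. The measurable functions
  $f\colon P\to U_2$ are those taking the value $e_1$ on $X\cap Y$, the
  value $e_0$ on $X\setminus Y$, and the value $1$ elsewhere, for some
  $X,Y\in\B$. Let $g(p)$ be the value of $f$ at the greatest element of
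  $X\cap\ro{\bot,p}$, or $1$ if this set is empty. This is well defined
  by Lemma~\ref{l:induction}$(a)$. It satisfies the recurrence for a left
  primitive, and by the induction principle no other function can be a
  left primitive of~$f$. The fibers of $g$ over $e_1$ and $e_0$ are
  $X\triangleleft Y$ and $X\triangleleft(P\setminus Y)$. So closure under
  $\triangleleft$ is equivalent to the existence of left primitives with
  values in~$U_2$. This proves the ``if'' part.

  For the converse, let $\mathcal K$ be the class of finite monoids for
  which all measurable functions have left primitives. It contains $U_2$
  and \pv H, and it is clearly closed under finite direct products and
  quotients. It is closed under submonoids by the induction principle.
  It is also closed under semidirect products. Indeed, let $f=(f_1,f_2)$
  take values in $M_1\rtimes M_2$. Let $g_2$ be a left primitive of
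  $f_2$, and let $g_1$ be a left primitive of
  $p\mapsto{}^{g_2(p)}f_1(p)$. Then $(g_1,g_2)$ is a left primitive
  of~$f$.

  By the Krohn--Rhodes theorem~\cite{KR}, every finite monoid $M$ divides
  an iterated wreath product of copies of $U_2$ and of groups
  dividing~$M$. Hence $\mathcal K$ contains all monoids of~\Hb.
\end{proof}

\begin{Lemma}\label{l:least}
  If $\B$ is \pv H-closed, then $(W,\B)$ is \Hb-admissible. If $(W,\B)$
  is \Hb-admissible, then $\B_0$ is the least \pv H-closed balanced
  algebra contained in~$\B$.
\end{Lemma}

\begin{proof}
  Suppose that $\B$ is \pv H-closed. The functions
  $p\mapsto\varphi(\ell(p))$ and $p\mapsto\varphi(\ell(p^-))$, given the
  value $1$ where they are undefined, are measurable. By
  Lemma~\ref{l:KR}, the first has a left primitive and the second has a
  right primitive. Together, these form a $\varphi$-run.

  Now suppose that $(W,\B)$ is admissible. An \pv H-closed balanced
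  algebra contained in $\B$ has its own runs, which by uniqueness are the
  runs of~$\B$. It therefore contains $\B_0$. Take $\theta(p)=(u_p,v_p)$
  as in Proposition~\ref{p:value}. By~\eqref{eq:theta}, $\B_0$ contains
  the sets $P_a$. It remains to verify the condition of Lemma~\ref{l:KR}
  for~$\B_0$.

  Let $M\in\Hb$ be a monoid and let $f\colon P\to M$ be
  $\B_0$-measurable. There are a finite continuous quotient
  $\varphi\colon S\to F$ and, with $N=F^I$, a function
  $\bar f\colon N\times N\to M$ such that
  $f(p)=\bar f(\varphi(u_p),\varphi(v_p))$. Consider the block product
  $M\mathbin{\square}N=M^{N\times N}\times N$, with multiplication
  \[
    (h,n)(h',n')=\bigl((r,s)\mapsto h(r,n's)\,h'(rn,s),\ nn'\bigr).
  \]
  Let $G$ be one of its subgroups, with identity $(h_0,e)$. On the kernel
  of the projection $G\to N$, the mapping that sends $(h,e)$ to
  $(r,s)\mapsto h(re,es)$ is a homomorphism to $M^{N\times N}$. It is
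  injective because $h(r,s)=h_0(r,es)\,h(re,es)\,h_0(re,s)$. Since \pv H
  is closed under extensions, $G\in\pv H$. So
  $M\mathbin{\square}N\in\Hb$.

  Put $h_a(r,s)=\bar f(r,\varphi(a)s)$ for $a\in A$. The assignment
  $a\mapsto(h_a,\varphi(a))$ extends to a continuous monoid homomorphism
  $u\mapsto(h_u,\varphi(u))$ on~$S^I$. The function
  $g(p)=h_{u_p}(1,\varphi(v_p))$ is $\B_0$-measurable, and $g(\bot)=1$.
  For $a=\ell(p)$, the equalities~\eqref{eq:theta} give
  \[
    g(p^+)=h_{u_p}\bigl(1,\varphi(av_{p^+})\bigr)\,
    h_a\bigl(\varphi(u_p),\varphi(v_{p^+})\bigr)=g(p)f(p).
  \]
  So $g$ is a left primitive of~$f$. Starting instead from
  $h_a(r,s)=\bar f(r\varphi(a),s)$, we find in the same way that
  $p\mapsto h_{v_p}(\varphi(u_p),1)$ is a right primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:image}]
  By Lemma~\ref{l:least}, a balanced algebra $\B$ is \pv H-reduced if and
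  only if $(W,\B)$ is \Hb-admissible, $\B=\B_0$, and $\B$ contains all
  singletons. The result follows from Theorem~\ref{t:faithful}.
\end{proof}

When \pv H consists of all finite groups, Theorem~\ref{t:image} describes
\Om AS. When \pv H is trivial, the condition on primitives is vacuous and
the word alone determines the algebra. For a discrete word $W$, let
$\mathcal D(W)$ be the family of sets generated by the $P_a$ under the
Boolean operations, $\triangleleft$ and $\triangleright$. We obtain the
description asked for in the introduction of~\cite{ACCZ}.

\begin{Cor}\label{c:imageA}
  A discrete word $W$ is isomorphic to the step word of an element of
  \Om AA if and only if every set in $\mathcal D(W)$ is balanced and
  every singleton belongs to $\mathcal D(W)$.\qed
\end{Cor}

We do not have an equally intrinsic description for the other
pseudovarieties covered by Corollary~\ref{c:range} and
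Theorem~\ref{t:faithful}.

It is shown in~\cite[Section~14]{ACCZ} that the real line embeds in some
$\Lin(w)$. Corollary~\ref{c:imageA} allows us to determine all the order
types that occur.

\begin{Cor}
  Let $|A|\ge2$. Every nonempty countable discrete linear order with
  endpoints underlies $\W(w)$ for some $w\in\Om AA$. In particular, every
  nonempty compact nowhere dense subset of\/ $\mathbb R$ is order
  isomorphic to the set of stationary points of such a pseudoword.
\end{Cor}

\begin{proof}
  Let $I$ be such an order, which we may assume to be infinite. Choose
  distinct integers $n_i\ge0$, for $i\in I$, and let $W$ be the
  concatenation over $I$ of the \emph{blocks} $a^{n_i}b$. The order
  underlying $W$ is isomorphic to~$I$. For each $i$ but the first, the
  factor $ba^{n_i}b$ occurs exactly once. Using shifts and intersections,
  we deduce that $\mathcal D(W)$ contains all singletons.

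  For $k\ge1$ and a position $p$, let $d_k(p)$ be the pair formed by the
  numbers of positions before and after $p$ in its block, each truncated
  at~$k$. Let $\B$ consist of the sets $X$ for which there are $k$ and a
  finite set $E\subseteq I$ with the following property: on the blocks
  indexed by each maximal interval $J$ of $I\setminus E$, membership in
  $X$ depends only on~$d_k$. As $k$ and $E$ may be enlarged, $\B$ is a
  Boolean algebra. It contains the letter sets.

  We may assume that $n_i\ge2k$ for $i\notin E$. The corresponding blocks
  then all display the values
  \[
    (0,k),(1,k),\dots,(k,k),(k,k-1),\dots,(k,0)
  \]
  in this order, with only $(k,k)$ repeated. So $X$ meets all or none of
  the blocks of each~$J$. Every gap is interior to some $J$, and hence
  $X$ is balanced.

  Let $X,Y\in\B$ have common parameters $k$ and~$E$. If $X$ misses the
  blocks of $J$, then membership in $X\triangleleft Y$ is constant on
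  them. Otherwise, let $p$ lie in a block of $J$ other than the first.
  The value of $d_k$ at the last element of $X$ before $p$ is determined
  by $d_k(p^-)$, and hence by $d_{k+1}(p)$. Thus $X\triangleleft Y\in\B$,
  and similarly $X\triangleright Y\in\B$. Therefore
  $\mathcal D(W)\subseteq\B$, and Corollary~\ref{c:imageA} applies.

  For the last assertion, let $D$ be the ordered set of bounded
  components of the complement of the given compact set. Let $I$ consist
  of a copy of $\N$, then one copy of $\Z$ for each element of $D$, and
  then a copy of $-\N$. Both the gaps of $I$ and the points of the
  compact set correspond to the initial segments of~$D$.
\end{proof}

\section{The cluster words of $\omega$-words}

In this section $S=\Om AA$, so that $\lim x^n=x^\omega=x^{\omega+1}$ for
every $x\in S$. The \emph{$\omega$-words} are the elements obtained from
the letters by means of multiplication and $x\mapsto x^\omega$.

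For a nonempty word $X$, let $X^\N$, $X^{-\N}$ and $X^\Z$ be the
concatenations of copies of $X$ indexed by $\N$, $-\N$ and $\Z$. An
interval of the form $X^\Z$ is called a \emph{$\Z$-power}. A gap is
\emph{symmetric} if, for some $X$, its lower part ends with $X^\N$ and its
upper part begins with $X^{-\N}$.

A word is \emph{locally periodic} if every nonempty initial segment
without last position ends with some $X^\N$, and every nonempty final
segment without first position begins with some $Y^{-\N}$. This property
is inherited by intervals, by concatenations of two words, and by the
powers $X^\N$ and $X^{-\N}$.

The \emph{regular words}~\cite{Heil} are those generated from the letters
by concatenation, the powers $X^\N$ and $X^{-\N}$, and shuffles. The
shuffle of $X_1,\dots,X_k$ is obtained by coloring $\mathbb Q$ with $k$
dense colors and substituting $X_i$ for each point of color~$i$.

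The next two theorems solve the problem posed at the end
of~\cite[Section~13]{ACCZ}.

\begin{Thm}\label{t:omega}
  For $w\in\Om AA$, the following conditions are equivalent:
  \begin{enumerate}
  \item $w$ is an $\omega$-word;
  \item $\W(w)$ is regular;
  \item $\W(w)$ is locally periodic;
  \item every gap of $\W(w)$ is symmetric.
  \end{enumerate}
\end{Thm}

\begin{Thm}\label{t:omega-image}
  A discrete word is isomorphic to the step word of an $\omega$-word if
  and only if all its gaps are symmetric and it contains no $\Z$-power.
\end{Thm}

The proofs are given after a series of lemmas. We shall repeatedly use the
fact that isomorphic intervals $\ro{p,q}$ of step words have the same
transition $t(p,q)$. This follows from Corollary~\ref{c:cut}$(a)$ and
Theorem~\ref{t:range}.

\subsection{Powers and periodic gaps}

\begin{Lemma}\label{l:noZ}
  No step word contains a $\Z$-power.
\end{Lemma}

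\begin{proof}
  Given an interval $X^\Z$, fix a position of $X$ and let $p_i$ be its
  $i$th copy. The transitions $t(p_i,p_{i+1})$ all equal some $t\in S$.
  If $p_0=(u,v)$, then $u\in S^It^n$ and $v\in t^nS^I$ for all~$n$. So
  $u\in S^It^\omega$ and $v\in t^\omega S^I$. Thus $t$ stabilizes the
  step point $p_0$, which is absurd.
\end{proof}

Say that $x\in S$ is \emph{free} if $x^n\ne x^\omega$ for every integer
$n\ge1$.

\begin{Lemma}\label{l:powers}
  Let $x\in S$.
  \begin{enumerate}
  \item If $x$ is free and $n\ge1$, then $x^\omega$ is not a factor of
    $x^n$, and $x^{n+1}$ is not a prefix of~$x^n$.
  \item Suppose that $x$ is free and that the idempotent $e$ is a factor
    of some~$x^n$. If $ex^\omega=x^\omega$, then $ex^m=x^m$ for some
    $m\ge1$. The dual statement also holds.
  \item Every factorization of $x^\omega$ has the form $(x^ix',x''x^j)$,
    where $x=x'x''$, $i,j\in\N\cup\{\omega\}$, and at least one of $i,j$
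    is~$\omega$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  $(a)$ If $x^\omega$ is a factor of $x^n$, then $x^n\in x^\omega S^I$ by
  stability. If $x^n=x^{n+1}s$, then $x^n=x^{n+k}s^k$ for all $k$, and
  again $x^n\in x^\omega S^I$. In both cases,
  $x^n=x^\omega x^n=x^\omega$.

  $(b)$ For each $m$, the equality $ex^\omega=x^mx^\omega$ gives
  $x^m\in eS^I$ or $e\in x^mS^I$. The first alternative yields
  $ex^m=x^m$. If the second held for all $m$, then $x^\omega$ would be a
  prefix of $e$, contrary to~$(a)$.

  $(c)$ By Theorem~\ref{t:open}$(a)$, the given factorization is a limit
  of factorizations of the powers $x^n$. By equidivisibility, these have
  the form $(x^ix',x''x^j)$ with $x=x'x''$ and $i+j=n-1$. It suffices to
  pass to a convergent subsequence.
\end{proof}

\begin{Lemma}\label{l:locper}
  The step word of an $\omega$-word is locally periodic.
\end{Lemma}

\begin{proof}
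  The property holds for letters, and it passes to products by
  Corollary~\ref{c:cut}$(b)$. Assume that it holds for $x$. It then holds
  for every $x^n$, so in considering $x^\omega$ we may suppose that $x$
  is free.

  By Lemma~\ref{l:powers}$(a)$, the factorizations $c_i=(x^i,x^\omega)$
  are strictly increasing. They converge to $c=(x^\omega,x^\omega)$, as
  do the factorizations $(x^\omega,x^i)$. A gap other than $\chi(c)$
  therefore lies strictly below some $c_i$ or strictly above some
  $(x^\omega,x^i)$. By Corollary~\ref{c:cut}$(b)$, it has a neighborhood
  isomorphic to an interval of $\W(x^i)$. By symmetry, it remains to show
  that the lower part of $\chi(c)$ ends with some $Y^\N$.

  Choose a step point $(u,v)$ with $c_1\le(u,v)\le c_2$, and let $t$ and
  $t'$ be the two transitions. Then $u=xt$, and $t't\ne1$. For every
  $i\ge0$, we have transitions
  \[
    c_{i+1}\xrightarrow{\ t\ }(x^iu,v)\xrightarrow{\ t'\ }c_{i+2}.
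  \]
  Suppose that an idempotent $e\in S$ stabilizes $(x^iu,v)$, with
  $i\ge1$. From $x^iu\cdot e=x^i\cdot u$, we get $x^i\in x^iuS^I$ or
  $u\in S^Ie$. The first alternative contradicts
  Lemma~\ref{l:powers}$(a)$, since $u=xt$. The second implies that $e$
  stabilizes $(u,v)$. So the pairs $(x^iu,v)$ are step points. They are
  cofinal below $c$, and consecutive ones are joined by the transition
  $t't$. We may therefore take $Y=\W(t't)$.
\end{proof}

\begin{Lemma}\label{l:symmetric}
  Let $w\in S$ and suppose that $\W(w)$ is locally periodic. Then every
  gap $p$ of $\W(w)$ is symmetric, and each factorization in the class
  $p$ is stabilized by an element of $S$ that is not idempotent.
\end{Lemma}

\begin{proof}
  There are step points $p_0<p_1<\cdots$ and $q_0>q_1>\cdots$ converging
  to $p$, with constant transitions $t(p_i,p_{i+1})=x$ and
  $t(q_{i+1},q_i)=y$. For the moment, use Corollary~\ref{c:cut}$(a)$ to
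  assume that $p_0=\bot$ and $q_0=\top$.

  The second component of $p_i$ lies in $x^nS^I$ for all $n$, so it is
  fixed by left multiplication by~$x$. Hence $p_i=(x^i,w)$ and
  $w=x^\omega w$. Dually, $q_i=(w,y^i)$. The element $x$ is free, since
  otherwise it would stabilize some~$p_i$. By continuity of $\chi$, both
  $(x^\omega,w)$ and $(w,y^\omega)$ belong to~$p$. So $w$ is a prefix of
  $x^\omega$. By Lemma~\ref{l:powers}$(c)$ and the equality
  $w=x^\omega w$, we have $w=x^\omega x'$ for some prefix $x'$ of~$x$.

  Consider the factorizations $r_j=(x^\omega,x^jx')$, for $j\ge0$.
  Suppose that an idempotent $e\in S$ stabilizes~$r_j$. Then $e$ is a
  prefix of $x^{j+1}$ and $x^\omega e=x^\omega$. By
  Lemma~\ref{l:powers}$(b)$, we have $x^me=x^m$ for some~$m$. Also
  $ew=w$, because $x^jx'$ is a prefix of~$w$. So $e$ stabilizes $p_m$,
  which is absurd. The $r_j$ are therefore step points. They converge to
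  $(x^\omega,w)$ and satisfy $t(r_{j+1},r_j)=x$. Hence $p$ is symmetric,
  with $X=\W(x)$.

  Return to the original $w$. Since $t(p_i,r_j)=x^\omega$, there are
  $\alpha,\beta\in S^I$ such that $p_i=(\alpha x^i,x^\omega\beta)$ and
  $r_j=(\alpha x^\omega,x^j\beta)$. A factorization in the class $p$ lies
  between $p_0$ and~$r_0$. By Lemmas~\ref{l:unique}
  and~\ref{l:powers}$(c)$, it has the form
  $(\alpha x^ix_1,x_2x^j\beta)$ with $x=x_1x_2$. If $i$ were finite, it
  would lie below $p_{i+1}$. If $j$ were finite, it would lie above
  $r_{j+1}$. So $i=j=\omega$, and $z=x_2x_1$ stabilizes it. Finally, $z$
  is not idempotent, since otherwise $x^2=x_1zx_2=x_1z^2x_2=x^3$ and $x$
  would not be free.
\end{proof}

\subsection{Words without $\Z$-powers}

\begin{Lemma}\label{l:build}
  Let $u,v,x$ be $\omega$-words.
  \begin{enumerate}
  \item If $\W(u)\W(v)$ contains no $\Z$-power, then $(u,v)$ is a step
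    point of $uv$, and so $\W(uv)\cong\W(u)\W(v)$.
  \item Let $X=\W(x)$. If $X^\N X^{-\N}$ contains no $\Z$-power, then it
    is isomorphic to $\W(x^\omega)$.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  $(a)$ Suppose that the set $\Sigma$ of elements of $S$ stabilizing
  $(u,v)$ is nonempty. As $\Sigma$ is compact and $\le_{\mathcal J}$ is
  closed, Zorn's Lemma gives a $\le_{\mathcal J}$-maximal element $z$
  of~$\Sigma$.

  We claim that $(u,z)$ is a step point of~$u$. Otherwise, by
  Lemmas~\ref{l:locper} and~\ref{l:symmetric}, there is a non-idempotent
  $y\in S$ with $uy=u$ and $yz=z$. Then $yv=yzv=v$, so $y\in\Sigma$.
  Since $z\le_{\mathcal R}y$, maximality and stability give $y=zs$ for
  some $s\in S^I$. But then $y^2=yzs=zs=y$, a contradiction. This proves
  the claim. Dually, $(z,v)$ is a step point of~$v$.

  With $Z=\W(z)$, Lemma~\ref{l:cut} gives $\W(u)\cong\W(u)Z$ and
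  $\W(v)\cong Z\,\W(v)$. Iterating, we see that $\W(u)$ ends with
  $Z^{-\N}$ and that $\W(v)$ begins with $Z^\N$. So $\W(u)\W(v)$ contains
  a $\Z$-power, contrary to the hypothesis.

  $(b)$ By $(a)$ and induction, $\W(x^n)\cong X^n$ and $(x^m,x^n)$ is a
  step point for all $m,n\ge1$. In particular, $x$ is free. By
  Lemma~\ref{l:powers}$(b)$, an idempotent of $S$ stabilizing
  $(x^m,x^\omega)$ would stabilize some $(x^m,x^n)$. So the pairs
  $(x^m,x^\omega)$, with $m\ge0$, are step points, and dually so are the
  pairs $(x^\omega,x^m)$. Both sequences converge to
  $(x^\omega,x^\omega)$, and their consecutive terms are joined by the
  transition~$x$. The result follows from Corollary~\ref{c:cut}$(a)$.
\end{proof}

\begin{Prop}\label{p:good}
  Let $W$ be a discrete word without $\Z$-powers, all of whose gaps are
  symmetric. Then $W$ is regular and isomorphic to the step word of an
  $\omega$-word.
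\end{Prop}

\begin{proof}
  Call a word \emph{good} if it satisfies the conclusion. Letters are
  good. By Lemma~\ref{l:build}, an interval of $W$ is good if it is a
  finite concatenation of good words, or if it has the form
  $X^\N X^{-\N}$ with $X$ good.

  Let $G$ be the set of points $q$ such that $\ro{r,r'}$ is good whenever
  $r<r'\le q$. This is an initial segment that contains $\bot$ and is
  closed under successor. Suppose that $\top\notin G$. Then $G$ is the
  lower part of a gap, which is symmetric. Fix a position of the period
  and take its copies on both sides. We obtain points $p_0<p_1<\cdots$
  in $G$ and $q_0>q_1>\cdots$ outside $G$, both converging to the gap,
  such that all the intervals $\ro{p_i,p_{i+1}}$ and $\ro{q_{j+1},q_j}$
  are isomorphic to one discrete word~$X$.

  As $p_1\in G$, the word $X$ is good, and so is every interval between
  two of its points. Hence each $\ro{p_i,q_j}\cong X^\N X^{-\N}$ is good.
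  Now let $r<r'\le q_0$. The interval $\ro{r,r'}$ is a finite
  concatenation of intervals between points of $G$, copies of intervals
  between points of $X$, and at most one interval $\ro{p_i,q_j}$. It is
  therefore good. So $q_0\in G$, a contradiction. Thus $\top\in G$, and
  $W$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:omega}]
  Lemma~\ref{l:locper} gives $(a)\Rightarrow(c)$, and
  Lemma~\ref{l:symmetric} gives $(c)\Rightarrow(d)$. Assume $(d)$. By
  Lemma~\ref{l:noZ} and Proposition~\ref{p:good}, the word $\W(w)$ is
  regular and isomorphic to $\W(w')$ for some $\omega$-word~$w'$.
  Theorem~\ref{t:range} yields $w=w'$. So $(d)$ implies both $(a)$
  and~$(b)$.

  Finally, assume $(b)$. Every shuffle $Z$ is isomorphic to $Z^\Z$,
  because a dense coloring of $\mathbb Q$ with given colors is unique up
  to isomorphism. By Lemma~\ref{l:noZ}, no shuffle can occur in an
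  expression for $\W(w)$. The remaining operations preserve local
  periodicity, which proves~$(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:omega-image}]
  The conditions are necessary by Theorem~\ref{t:omega} and
  Lemma~\ref{l:noZ}. They are sufficient by Proposition~\ref{p:good}.
\end{proof}

\end{document}
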